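\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Dp}{D^{\oplus}}
\newcommand{\Cp}{C^{\oplus}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\List}{List}

\title{Inapproximability of Parity Decision Tree Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the time needed to compute the parity decision tree depth of a Boolean function from its truth table. For a table of length $N$, exhaustive search takes time $N^{O(\log N)}$. We prove that time $N^{\log^{1-o(1)}N}$ is necessary under the Exponential Time Hypothesis (ETH). Moreover, even approximating the depth to within a factor $(\log N)^{\Omega(\delta)}$ requires time $N^{\log^{1-\delta}N}$, and this trade-off is optimal up to the hidden constant. We also give a polynomial-time $\sqrt{\log N}$-approximation algorithm.
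\end{abstract}

\section{Introduction}

A parity decision tree evaluates a function $f:\F_2^n\to\{0,1\}$ by adaptively asking for parities of input bits. The least depth of such a tree, $\Dp(f)$, is a basic measure of the linear structure of $f$. Functions with shallow trees are efficiently learnable from queries~\cite{KM93}, and $\Dp(f)$ is polynomially equivalent to the communication complexity of the XOR function $f(x+y)$~\cite{HHL18}. The log-rank conjecture for XOR functions is therefore a question about the existence of shallow parity decision trees.

Such trees have been hard to come by. A shallow tree forces the Fourier spectrum of $f$ to line up along some subspace, but, as Tsang, Wong, Xie and Zhang point out~\cite{TWXZ13}, it is unclear where to look for that subspace. We consider this difficulty in its algorithmic form: \emph{given all $N=2^n$ values of $f$, can one compute or approximate $\Dp(f)$ in time $\poly(N)$?}

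For ordinary decision trees the answer has long been known to be yes, by dynamic programming over the $3^n$ subcubes~\cite{GLR99}. With parity queries, the same program runs over all affine subspaces and takes time $N^{\Theta(\log N)}$. This bound makes NP-hardness implausible, and to our knowledge no superpolynomial lower bound was known, even for exact computation.

We show that, under the Exponential Time Hypothesis (ETH)~\cite{IP01,IPZ01}, quasi-polynomial time is necessary even for a very coarse approximation. The result also covers the parity certificate complexity $\Cp(f)$, which is at most $\Dp(f)$ (Section~\ref{sec:prelim} has the definitions).

\begin{theorem}[Hardness of Approximating Parity Decision Tree Depth]\label{thm:main}
There is an absolute constant $c>0$ such that the following holds under ETH for every fixed $\delta\in(0,1)$. Given the $N$-bit truth table of a total function $f$ and an integer $d$, no algorithm running in time $N^{\log^{1-\delta}N}$ can distinguish between
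\[
\Dp(f)\le d \qquad\text{and}\qquad \Cp(f)>d\cdot(\log N)^{c\delta}.
\]
In particular, neither $\Dp$ nor $\Cp$ can be approximated to within a factor $(\log N)^{c\delta}$ in this time.
\end{theorem}

Letting $\delta$ tend to $0$ shows that exact computation, and every constant-factor approximation, requires time $N^{\log^{1-o(1)}N}$.

Our proof passes through the critical problem of Crapo and Rota~\cite{CR70}. The \emph{critical number} of a set $B\subseteq\F_2^n\setminus\{0\}$ is the least codimension of a linear subspace that avoids $B$.

\begin{theorem}[Hardness of Approximating the Critical Number]\label{thm:crit}
For the same $c$ and every fixed $\delta\in(0,1)$, assuming ETH, the critical number of a set given by its $N$-bit indicator vector cannot be approximated to within a factor $(\log N)^{c\delta}$ in time $N^{\log^{1-\delta}N}$.
\end{theorem}

The next theorem, proved in Appendix~\ref{app:alg}, shows that Theorem~\ref{thm:main} is tight for $\Dp$ up to the value of $c$.

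\begin{theorem}[Algorithms]\label{thm:alg}
Given the truth table of $f$, one can construct a parity decision tree for $f$
\begin{enumerate}
\item of depth at most $(\log N)^{\delta}\cdot\Dp(f)$ in time $N^{O(\log^{1-\delta}N)}$, for any $\delta\in[0,1]$;
\item of depth at most $\min\{n,\Dp(f)^2\}\le\sqrt{\log N}\cdot \Dp(f)$ in time $\poly(N)$.
\end{enumerate}
\end{theorem}

Thus, under ETH, the best ratio achievable for $\Dp$ in polynomial time is $(\log N)^{\Theta(1)}$.

\subsection{Discussion}

Every function has depth at most $\log N$, so the gap in Theorem~\ref{thm:main} is polynomial in the optimum: depth $d$ is hard to tell from depth $d^{1+\Omega(1)}$.

This separates two ways of learning. Kushilevitz and Mansour~\cite{KM93} learn a depth-$d$ parity decision tree exactly from membership queries in time $\poly(n,2^d)$, but their hypothesis is a Fourier expansion. Under ETH, no deterministic algorithm with that running time can output an equivalent parity decision tree, even one of depth $d^{1+c/2}$. Indeed, we could answer its queries from the truth table and then check its output, contradicting Theorem~\ref{thm:main} with $\delta=1/2$.

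Our lower bound is no obstacle to the log-rank conjecture for XOR functions. On the contrary, Theorem~\ref{thm:alg} turns any upper bound on $\Dp(f)$ into a construction running in time $\poly(N)$, at the price of squaring the bound. Theorem~\ref{thm:main} says that a general conversion of this kind must incur some polynomial loss.

\subsection{Techniques}

We reduce 3SAT with $\nu$ clauses to a function of roughly $\sqrt{\nu}$ variables. As in the birthday repetition method~\cite{AIM14}, we divide a Label Cover instance into about $\sqrt\nu$ groups of about $\sqrt\nu$ vertices. A parity of $\sqrt\nu$ variables takes $\sqrt\nu$ bits to describe, so a few queries can encode the labels of a whole group.

\paragraph{Critical Number}
Each group needs about $\sqrt\nu$ coordinates, and we cannot afford to give the groups disjoint coordinates. Instead, every group observes the same short input through its own space of linear forms. These spaces have many linear dependencies, which a dishonest solution might use to serve many groups with a single form. We prevent this by taking the spaces from an explicit subspace design~\cite{GK16}. Our main structural lemma (Lemma~\ref{lem:local}) shows that, for tests involving two groups, a space of $m$ forms is no more useful than a collection of spaces, one per group, of total dimension $6m$. From these spaces we decode short lists of labels.

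\paragraph{Parity Decision Tree Depth}
A small critical number gives a cheap way to distinguish $x=0$ from $x\in B$, but says nothing about other inputs. To obtain a total function, we substitute this promise problem into the unambiguous DNF of Balodis, Ben-David, G\"o\"os, Jain and Kothari~\cite{BBGJK21}, which is built with cheat sheets~\cite{ABK16}. In the completeness case, a tree reads every variable cheaply, identifies the only term that could be true, and verifies that term at full price. For soundness we must handle parities that mix many copies of the promise problem. We show that a few copies can be given up to absorb these parities, after which the remaining copies can be set independently.

\subsection{Related Work}

Algorithms that compute query measures from a truth table are studied in~\cite{GLR99,Aar03}. Loff and Milovanov~\cite{LM25} show that ordinary decision tree depth is $\mathrm{NC}^1$-hard in this setting and PSPACE-complete when the function is given by a circuit. Minimizing the number of terms in a DNF of parities is NP-hard from the truth table~\cite{HOS18}. For general matrices, deterministic communication complexity is hard to compute under cryptographic assumptions~\cite{KW09}, and is in fact NP-hard~\cite{HIL25}. These results do not give a superpolynomial lower bound for $\Dp$.

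Parity certificate complexity was studied by Zhang and Shi~\cite{ZS10}. Upper bounds on $\Dp$ in terms of the degree and the Fourier spectrum appear in~\cite{TWXZ13,Zha26}. Our polynomial-time algorithm implements the degree-reduction scheme of~\cite{TWXZ13}.

When $B$ is given as a list of vectors, computing the critical number is NP-hard: the set $\{e_a+e_b: ab\text{ is an edge of }G\}$ has critical number $\lceil\log\chi(G)\rceil$. That reduction uses one dimension per vertex, so it gives nothing when the input has length $2^n$.

Birthday repetition is due to Aaronson, Impagliazzo and Moshkovitz~\cite{AIM14}. Manurangsi and Rubinstein~\cite{MR17} obtained $N^{\log^{1-o(1)}N}$ lower bounds for the VC and Littlestone dimensions by encoding a labeling of the Moshkovitz--Raz PCP~\cite{MR10} one group at a time and checking it with exponentially many tests. Section~\ref{sec:crit} uses an encoding of this type. Turning short lists into a labeling is the standard argument from the hardness of Set Cover~\cite{LY94}. Lemma~\ref{lem:peel} is similar in spirit to the closure operation of Efremenko, Garl\'ik and Itsykson~\cite{EGI24}.

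\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. We write $V^*$ for the space of linear forms on a vector space $V$. For a subspace $\Lambda\subseteq V^*$, we write $\ker\Lambda$ for the set of points where all forms in $\Lambda$ vanish.

\begin{definition}[Parity Decision Trees and Certificates]
A parity decision tree is a binary tree whose internal nodes query linear forms on $\F_2^n$ and whose leaves carry output values. The least depth of such a tree computing $f$ is $\Dp(f)$. The least codimension of an affine subspace that contains $x$ and on which $f$ is constant is $\Cp(f,x)$, and $\Cp(f)=\max_x\Cp(f,x)$.
\end{definition}

The inputs that reach a given leaf form an affine subspace, so $\Cp(f,0)\le\Cp(f)\le\Dp(f)$.

\begin{definition}[Critical Number]
For $B\subseteq\F_2^\beta\setminus\{0\}$, let $\crit(B)$ be the least $\rho$ for which some linear map $L:\F_2^\beta\to\F_2^\rho$ is nonzero at every point of $B$.
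\end{definition}

\subsection{Label Cover and PCP}

By the sparsification lemma~\cite{IPZ01}, ETH implies that 3SAT with $\nu$ clauses has no deterministic $2^{o(\nu)}$-time algorithm. This is the form in which we use it.

\begin{definition}[Label Cover]
An instance $\cL$ has a bipartite graph $(A,A',E)$, an alphabet $\Sigma$ of size at least $2$, and a map $\pi_e:\Sigma\to\Sigma$ for each $e\in E$. Labels $\sigma$ for $a$ and $\sigma'$ for $a'$ \emph{satisfy} the edge $e=(a,a')$ if $\pi_e(\sigma)=\sigma'$. We write $\val(\cL)$ for the largest fraction of edges satisfied by a labeling of the vertices.
\end{definition}

\begin{theorem}[Moshkovitz--Raz~\cite{MR10}]\label{thm:pcp}
There is a constant $C\ge1$ with the following property. For $\nu^{-1/C}\le\varepsilon\le1/2$, a 3CNF formula with $\nu$ clauses can be converted deterministically, in time $\poly(\nu)\cdot2^{\varepsilon^{-C}}$, into a Label Cover instance $\cL$ with
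\[
|E|\le\nu^{1+o(1)}\varepsilon^{-C}\qquad\text{and}\qquad\log|\Sigma|\le\varepsilon^{-C}.
\]
If the formula is satisfiable then $\val(\cL)=1$, and otherwise $\val(\cL)\le\varepsilon$.
\end{theorem}

\subsection{Useful Lemmata}

We need three known combinatorial objects. Since we use specific constants, we include the short proofs.

\begin{lemma}[Combinatorial Design~\cite{NW94}]\label{lem:nw}
Let $\ell\ge1$ be an integer, let $k=\lceil\log|\Sigma|\rceil$, and let $h\ge2\ell k$ be a power of two. Assign to the labels $\sigma\in\Sigma$ distinct polynomials $P_\sigma\in\F_h[X]$ of degree less than $k$, and put $S_\sigma=\{(z,P_\sigma(z)):z\in\F_h\}$. Then a subset of $\F_h^2$ of size at most $\ell h$ contains $S_\sigma$ for fewer than $2\ell$ labels $\sigma$.
\end{lemma}

\begin{proof}
Two of the sets share fewer than $k$ points. Hence any $2\ell$ of them cover more than $2\ell h-2\ell^2k\ge\ell h$ points.
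\end{proof}

\begin{lemma}[Subspace Design~\cite{GK16}]\label{lem:design}
Let $m\ge1$ and $T\ge2$, and let $\F$ be a finite field with $|\F|>17mT$. In time $\poly(|\F|)$ one can construct $m$-dimensional subspaces $G_1,\dots,G_T$ of $\F^{18m}$ such that every subspace $Y$ of dimension at most $5m$ satisfies
\begin{equation}\label{eq:design}
\sum_{i}\dim(Y\cap G_i)\le\tfrac32\dim Y.
\end{equation}
\end{lemma}

\begin{proof}
Identify $\F^{18m}$ with the polynomials of degree less than $18m$, and let $\gamma$ generate $\F^\times$. Let $G_i$ consist of the polynomials that vanish at $\gamma^{17m(i-1)+j}$ for all $0\le j<17m$. These $17mT$ points are distinct, and $\dim G_i=m$.

For a basis $P_1,\dots,P_y$ of a nonzero $Y$, consider
\[
W(X)=\det\big[P_a(\gamma^jX)\big]_{0\le j<y,\ 1\le a\le y}.
\]
This polynomial has degree less than $18my$, and a change of basis multiplies it by a nonzero constant. If we take the $P_a$ monic with distinct degrees $d_a$, the coefficient of $X^{\sum_a d_a}$ is the Vandermonde determinant of the distinct elements $\gamma^{d_a}$. So $W\ne0$.

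Now take a basis that starts with a basis of $Y\cap G_i$. The corresponding columns vanish at $X=\gamma^{17m(i-1)+e}$ for all $0\le e\le17m-y$. Thus each $i$ contributes more than $12m$ roots of multiplicity at least $\dim(Y\cap G_i)$. Comparing with the degree gives~\eqref{eq:design}.
\end{proof}

In the last lemma, and in Section~\ref{sec:pdt}, a \emph{line} is one of the $q^2$ non-vertical lines of $\F_q^2$.

\begin{lemma}[Hitting Almost All Lines~\cite{BBGJK21}]\label{lem:lines}
Let $q\ge5$ be prime and let $w=5q\lceil\log q\rceil$. For every $Z\subseteq\F_q^2$ with $|Z|\le q^2/4$, some set $S\subseteq\F_q^2\setminus Z$ of size at most $w$ meets all but at most $4q$ lines.
\end{lemma}

\begin{proof}
The number of points of $Z$ on a random line is a sum of $q$ pairwise independent indicators. Its mean and variance are both at most $q/4$. By Chebyshev's inequality, at most $4q$ lines have $q/2$ or more points in $Z$.

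Sample $w$ uniform points of $\F_q^2$, and let $S$ consist of those outside $Z$. A line with fewer than $q/2$ points in $Z$ is missed with probability at most $(1-\frac1{2q})^w<q^{-2}$. A union bound finishes the proof.
\end{proof}

\section{Inapproximability of the Critical Number}\label{sec:crit}

Our first reduction turns Label Cover into a subset of a space of dimension roughly $\sqrt{|E|}$. We deduce Theorem~\ref{thm:crit} from it in Section~\ref{sec:pdt}, together with Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:crit-red}
There is a deterministic reduction that maps a Label Cover instance $\cL$ and an integer $g\ge1$ to an integer $m$ and a set $B\subseteq\F_2^\beta\setminus\{0\}$ with the following properties.
\begin{itemize}
\item (Size) We have $m=O(g^3\sqrt{|E|}\log^2|\Sigma|)$ and $g\le m\le\beta=O(m\log m)$. The running time is $2^{O(\beta)}$.
\item (Completeness) If $\val(\cL)=1$, then $\crit(B)\le\beta/g$.
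\item (Soundness) If $\val(\cL)\le(48g)^{-2}$, then $\crit(B)>m$.
\end{itemize}
\end{theorem}

\subsection{A Candidate Reduction (and Why It Is Too Large)}

Give each vertex its own $h\times h$ array of coordinates. Read the contents of an array as a list of labels: $\sigma$ is on the list if the array vanishes on $S_\sigma$. Divide the vertices into groups. A labeling $\sigma(\cdot)$ then defines $h$ linear forms for each group, where the form indexed by $z\in\F_h$ adds up entry $(z,P_{\sigma(a)}(z))$ over the vertices $a$ of the group.

Suppose that all arrays in a group are zero except the one for $a$. Then these $h$ forms vanish exactly when $\sigma(a)$ is on the list of $a$. So let $B$ consist of the inputs that single out the two endpoints of an edge in this way, and give them lists containing no satisfying pair. The forms of a satisfying labeling have no common zero in $B$, and there are only $h$ forms per group.

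The trouble is the number of coordinates. It exceeds the number of vertices, so writing down $B$ can take as long as solving the original formula. We keep the tests, but replace the coordinates by linear forms on a much smaller space.

\subsection{The Final Reduction}

The forms of any two groups will remain independent, so each test still makes sense on its own. Figure~\ref{fig:crit} gives the construction.

\begin{figure}[ht]
\begin{framed}
Input: A Label Cover instance $\cL$ and an integer $g\ge1$.\\
Output: An integer $m$ and a set $B\subseteq\F_2^\beta$.
\begin{itemize}
\item \emph{Parameters.} Let $\ell=12g$ and $k=\lceil\log|\Sigma|\rceil$. Let $h$ be the least power of two with $h\ge2\ell k$, and take $P_\sigma$ and $S_\sigma$ from Lemma~\ref{lem:nw}. Set
\[
s=\lceil\sqrt{|E|}\,\rceil,\qquad u=hs,\qquad m=guh.
\]
Let $\F$ be the smallest field of characteristic $2$ with $|\F|>34um$. Let $V=\F^{18m}$, which we identify with $\F_2^\beta$ for $\beta=18m\log|\F|$.
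\item \emph{Groups and slots.} List the edges cyclically to get a sequence of $us$ entries, and cut it into $u$ parts of length $s$. Part $i$ defines a left group $i$ and a right group $u+i$. If entry $t$ of part $i$ is $(a,a')$, then slot $(i,t)$ \emph{holds} $a$ and slot $(u+i,t)$ \emph{holds} $a'$.
\item \emph{Forms.} Apply Lemma~\ref{lem:design} to $V^*$ with $T=2u$. In the $i$-th subspace, choose $sh^2\le m$ linearly independent forms $\phi_{i,t,p}$, indexed by $t\in[s]$ and $p\in\F_h^2$. From now on $G_i$ denotes their span.
\item \emph{Lists.} A point $x\in V$ \emph{selects} slot $(i,t)$ if $\phi_{i,t',p}(x)=0$ for all $t'\ne t$ and all $p$. Define
\[
\List_{i,t}(x)=\{\sigma\in\Sigma:\ \phi_{i,t,p}(x)=0\text{ for all }p\in S_\sigma\}.
\]
\item \emph{Tests.} Put $x$ in $B$ if there are an edge $e=(a,a')$, a slot $(i,t)$ holding $a$, and a slot $(j,t')$ holding $a'$, such that $x$ selects both slots and no pair in $\List_{i,t}(x)\times\List_{j,t'}(x)$ satisfies $e$.
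\end{itemize}
\end{framed}
\caption{Reduction from Label Cover to the critical number}\label{fig:crit}
\end{figure}

Shrinking the spaces $G_i$ preserves~\eqref{eq:design}. Also $0\notin B$, because every list at $x=0$ is all of $\Sigma$.

{\bf Output Size of the Reduction.} Since $h<48gk$, we have $m=gsh^2=O(g^3\sqrt{|E|}\log^2|\Sigma|)$. Since $|\F|\le68m^2$, we have $\beta=O(m\log m)$. Membership in $B$ can be tested in time polynomial in $m$, $|E|\le m^2$ and $|\Sigma|\le2^m$. So $B$ can be written down in time $2^{O(\beta)}$.

{\bf Completeness.} Fix a labeling that satisfies every edge, and let $\sigma(i,t)$ be the label of the vertex held by slot $(i,t)$. Define $L:V\to\F^{2uh}$ by
\[
L(x)_{i,z}=\sum_{t\in[s]}\phi_{i,\,t,\,(z,P_{\sigma(i,t)}(z))}(x)\qquad(i\in[2u],\ z\in\F_h).
\]
Suppose that $L(x)=0$. If $x$ selects slot $(i,t)$, then only the term $t$ can be nonzero in the sums for group $i$, so $\sigma(i,t)\in\List_{i,t}(x)$. Hence whenever $x$ selects slots holding the two endpoints of an edge, their lists contain a satisfying pair. This shows $x\notin B$, and therefore
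\[
\crit(B)\le2uh\log|\F|=\frac{\beta}{9g}\le\frac{\beta}{g}.
\]

\subsection{Soundness}

Throughout this subsection, dimensions are over $\F$. We start from a space $\Lambda\subseteq V^*$ of dimension at most $m$ whose kernel avoids $B$. Part~I divides the power of $\Lambda$ among the groups. Part~II finds short lists in each group that receives a small share.

\subsubsection{Part I: Dividing a Subspace Among the Groups}

\begin{lemma}\label{lem:local}
For every subspace $\Lambda\subseteq V^*$ of dimension at most $m$, there are subspaces $H_i\subseteq G_i$ such that $\sum_i\dim H_i\le6m$ and
\[
\Lambda\cap(G_i+G_j)\subseteq H_i+H_j\qquad\text{for all }i\ne j.
\]
\end{lemma}

\begin{proof}
Begin with all $H_i=0$. While some $\lambda\in\Lambda\cap(G_i+G_j)$, with $i\ne j$, lies outside $H_i+H_j$, write $\lambda=\lambda_i+\lambda_j$ with $\lambda_i\in G_i$ and $\lambda_j\in G_j$. Then add $\lambda_i$ to $H_i$ and $\lambda_j$ to $H_j$. We track
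\[
D=\sum_i\dim H_i\qquad\text{and}\qquad Y=\Lambda+\sum_iH_i.
\]
Each step increases $D$ by $1$ or $2$. If $D$ increases by $1$, then one of $\lambda_i,\lambda_j$ was already in $Y$. So was the other, since their sum lies in $\Lambda$, and $Y$ does not change. If $D$ increases by $2$, then $\dim Y$ increases by at most $1$, again because $\lambda_i+\lambda_j\in\Lambda$. Hence at all times
\begin{equation}\label{eq:growth}
\dim Y\le m+D/2.
\end{equation}

We claim that $\dim Y\le4m$ and $D\le6m$ throughout. This holds initially. If it holds before a step, then afterwards $\dim Y\le4m+1\le5m$, so~\eqref{eq:design} applies. As $H_i\subseteq Y\cap G_i$, it gives $D\le\frac32\dim Y$. Combining this with~\eqref{eq:growth} yields $\dim Y\le m+\frac34\dim Y$. Thus $\dim Y\le4m$ and $D\le6m$, as claimed.

Since $D$ grows at every step, the process stops, and the final spaces have the required properties.
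\end{proof}

The point of the lemma is that $H_i$ does not depend on the other group $j$. We can therefore prescribe what each group sees separately.

\begin{corollary}\label{cor:glue}
Let $i\ne j$, and let $\xi:G_i\to\F$ and $\xi':G_j\to\F$ be linear maps that vanish on $H_i$ and $H_j$, respectively. Then some $x\in\ker\Lambda$ satisfies $\phi(x)=\xi(\phi)$ for all $\phi\in G_i$ and $\phi(x)=\xi'(\phi)$ for all $\phi\in G_j$.
\end{corollary}

\begin{proof}
Applying~\eqref{eq:design} to one-dimensional spaces shows that $G_i\cap G_j=0$. So $\xi$ and $\xi'$ combine into a linear map on $G_i+G_j$. By Lemma~\ref{lem:local}, this map vanishes on $\Lambda\cap(G_i+G_j)$. It therefore extends to a linear map $V^*\to\F$ that vanishes on $\Lambda$. Every linear map $V^*\to\F$ is evaluation at some $x\in V$.
\end{proof}

\subsubsection{Part II: Light Groups Have Short Lists}

Call group $i$ \emph{light} if $\dim H_i\le\ell h$.

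\begin{lemma}\label{lem:lists}
For every slot $(i,t)$ of a light group, there is a linear map $\xi_{i,t}:G_i\to\F$ such that
\begin{enumerate}
\item $\xi_{i,t}$ vanishes on $H_i$ and on every $\phi_{i,t',p}$ with $t'\ne t$; and
\item the set $\Sigma_{i,t}=\{\sigma:\xi_{i,t}(\phi_{i,t,p})=0\text{ for all }p\in S_\sigma\}$ has fewer than $2\ell$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
We specify $\xi_{i,t}$ on the basis of $G_i$. Set it to zero on the forms of all other slots. Vanishing on $H_i$ is now a homogeneous linear system of rank at most $\ell h$ in the unknowns $\xi_{i,t}(\phi_{i,t,p})$, $p\in\F_h^2$. Bring the system to echelon form and set every free variable to $1$. At most $\ell h$ unknowns are zero in the resulting solution, so Lemma~\ref{lem:nw} gives $|\Sigma_{i,t}|<2\ell$.
\end{proof}

\subsubsection{Putting Things Together}

\begin{proof}[Proof of soundness in Theorem~\ref{thm:crit-red}]
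Suppose that $\crit(B)\le m$. Every $\F_2$-linear form on $V$ is the trace of an $\F$-linear form. Hence there is an $\F$-subspace $\Lambda\subseteq V^*$ of dimension at most $m$ with $\ker\Lambda\cap B=\emptyset$. Apply Lemma~\ref{lem:local} to it.

At most $6m/(\ell h)=u/2$ groups are not light. Call an entry of the edge sequence \emph{good} if both groups of its part are light. At least half of the entries are good.

For each vertex $a$ held by some slot of a light group, fix one such slot $(i,t)$ and put $\Sigma_a=\Sigma_{i,t}$. Consider a good entry $e=(a,a')$, and let $(i,t)$ and $(j,t')$ be the slots fixed for $a$ and $a'$. One is in a left group and the other in a right group, so $i\ne j$. Corollary~\ref{cor:glue}, applied to $\xi_{i,t}$ and $\xi_{j,t'}$, gives a point $x\in\ker\Lambda$ that selects both slots and has
\[
\List_{i,t}(x)=\Sigma_a,\qquad\List_{j,t'}(x)=\Sigma_{a'}.
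\]
Since $x\notin B$, some pair in $\Sigma_a\times\Sigma_{a'}$ satisfies $e$.

Label each vertex $a$ independently with a uniform element of $\Sigma_a$, or arbitrarily if $\Sigma_a$ is empty or undefined. Each good entry is satisfied with probability greater than $(2\ell)^{-2}$. So some labeling satisfies more than a $\frac12(2\ell)^{-2}$ fraction of all entries. An edge occurs in the sequence at most $\lceil us/|E|\rceil\le2us/|E|$ times. We conclude that
\[
\val(\cL)>\tfrac14(2\ell)^{-2}=(48g)^{-2}.\qedhere
\]
\end{proof}

\section{Inapproximability of Parity Decision Tree Depth}\label{sec:pdt}

The second reduction transfers the gap to a total Boolean function. It uses no property of $B$ other than its critical number.

\begin{theorem}\label{thm:pdt-red}
There is a deterministic reduction that maps a set $B\subseteq\F_2^\beta\setminus\{0\}$, an integer $1\le m\le\beta$ and a prime $5\le q\le\beta$ to the truth table of a function $f:\F_2^n\to\{0,1\}$ with the following properties.
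\begin{itemize}
\item (Size) We have $\beta\le n=O(q^3\beta\log^3\beta)$, and the running time is $2^{O(n)}$.
\item (Completeness) If $\crit(B)\le\beta/q$, then $\Dp(f)=O(q\beta\log^2\beta)$.
\item (Soundness) If $\crit(B)>m$, then $\Cp(f,0)>mq^2/4$.
\end{itemize}
\end{theorem}

We first check that the two reductions give our main results.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:crit}]
Let $c=1/(88C)$, with $C$ as in Theorem~\ref{thm:pcp}. Given a 3CNF formula with a sufficiently large number $\nu$ of clauses, choose a prime $q\in[\nu^{c\delta},2\nu^{c\delta}]$. Apply Theorem~\ref{thm:pcp} with $\varepsilon=(48q)^{-2}$, then Theorem~\ref{thm:crit-red} with $g=q$, and then Theorem~\ref{thm:pdt-red}. We get $m\le\nu^{1/2+o(1)}q^{3+5C}$, and hence
\[
\beta\le n\le\nu^{1/2+o(1)}q^{11C}\le\nu^{1/2+\delta/8+o(1)}.
\]
The whole construction takes time $2^{o(\nu)}$.

Recall that $m=\Omega(\beta/\log\beta)$. The ratio between the soundness and completeness bounds is therefore $\Omega(q/\log\beta)$ for $B$ and $\Omega(q/\log^3\beta)$ for $f$. Both ratios are at least $\nu^{c\delta-o(1)}$, which exceeds $n^{c\delta}\ge\beta^{c\delta}$ for large $\nu$.

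An algorithm violating either theorem would thus decide the formula. Its running time on our instance would be at most $2^{n^{2-\delta}}$, and
\[
n^{2-\delta}\le\nu^{(2-\delta)(1/2+\delta/8)+o(1)}\le\nu^{1-\delta/4+o(1)}.
\]
This contradicts ETH.
\end{proof}

\subsection{Why the Indicator Function Is Not Enough}

The indicator $\mathbf 1_B$ satisfies $\Cp(\mathbf 1_B,0)=\crit(B)$, so it inherits soundness. It does not inherit completeness. Let $L$ be nonzero on $B$. After querying $L(x)$, a tree can reject if the answer is $0$. Any other answer leaves open whether $x\in B$, and settling this may cost another $\beta$ queries.

We therefore use many copies of the problem, arranged so that only a few of them ever need the expensive check. A \emph{block} is a vector in $\F_2^\beta$. It is \emph{off} if it equals $0$ and \emph{on} if it belongs to $B$; it may be neither. Up to logarithmic factors, our function has $q^2$ blocks, and once their $L$-values are known it suffices to check $q$ of them.

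\subsection{The Final Reduction}

Figure~\ref{fig:pdt} defines the function. Apart from the use of blocks in place of bits, it is a variant of the construction in~\cite{BBGJK21}.

\begin{figure}[ht]
\begin{framed}
Input: A set $B\subseteq\F_2^\beta\setminus\{0\}$, an integer $m$ and a prime $q$.\\
Output: A total Boolean function $f$.
\begin{itemize}
\item \emph{Parameters.} Let $K=\lfloor mq^2/4\rfloor$, $r=\lceil\log(K+1)\rceil$ and $w=5q\lceil\log q\rceil$.
\item \emph{Boards.} A board has one block for each point of $\F_q^2$ and one for each line, so $2q^2$ blocks in all. There are two kinds of witnesses on a board.
\begin{itemize}
\item A \emph{$1$-witness} is a line that is on and all of whose points are off.
\item A \emph{$0$-witness} is a set $S$ of at most $w$ points, all of them on, such that at most $4q$ lines miss $S$ and all these lines are off.
\end{itemize}
\item \emph{Cells.} A cell has $r$ fields of $w\lceil2\log q\rceil$ bits each. Fix an encoding in which a field can name any line, and another in which it can name any nonempty set of at most $w$ points.
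\item \emph{The function.} The input consists of $r$ boards and $2^r$ cells, the latter indexed by addresses $\alpha\in\{0,1\}^r$. Address $\alpha$ is \emph{valid} if, for every $j\in[r]$, field $j$ of cell $\alpha$ names an $\alpha_j$-witness on board $j$. Set $f=1$ if and only if some address is valid.
\end{itemize}
\end{framed}
\caption{Reduction from the critical number to parity decision tree depth}\label{fig:pdt}
\end{figure}

Since $q^2>4q$, a $0$-witness is nonempty. So every witness contains a block that is on, and $f(0)=0$. Also, whether a named line or set is a witness depends on at most $2w$ blocks.

{\bf Output Size of the Reduction.} We have $r=O(\log\beta)$, $2^r=O(q^2\beta)$ and $w=O(q\log\beta)$. The number of variables is
\[
n=2q^2r\beta+2^r\cdot rw\lceil2\log q\rceil=O(q^3\beta\log^3\beta).
\]
Each value of $f$ can be computed in time $\poly(n)$ with lookups in $B$.

{\bf Completeness.} Let $L$ be a linear map with at most $\beta/q$ output bits that is nonzero on $B$. Say that a block $x$ \emph{looks on} if $L(x)\ne0$, and \emph{looks off} otherwise. A block that is on looks on, and a block that is off looks off. The tree has three stages.
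\begin{enumerate}
\item Query $L$ on every block. Set $\alpha_j=1$ if board $j$ has a line that looks on and all of whose points look off. Otherwise set $\alpha_j=0$.
\item Read cell $\alpha$.
\item Read in full the at most $2rw$ blocks needed to decide whether $\alpha$ is valid. Accept if and only if it is.
\end{enumerate}

For correctness it suffices to show that no address other than $\alpha$ can be valid. If board $j$ has a $1$-witness, then that line makes $\alpha_j=1$. If it has a $0$-witness $S$, then every line either is off or contains a point of $S$, which is on; so $\alpha_j=0$. Hence a valid address agrees with $\alpha$ in every coordinate.

The depth of the tree is at most
\[
2q^2r\cdot\frac\beta q+rw\lceil2\log q\rceil+2rw\beta=O(q\beta\log^2\beta).
\]

\subsection{Soundness}

Since $f(0)=0$, soundness follows from the next lemma.

\begin{lemma}\label{lem:sound}
Suppose that $\crit(B)>m$. Then for every space $\Lambda$ of linear forms on $\F_2^n$ with $\dim\Lambda\le K$, some $x\in\ker\Lambda$ has $f(x)=1$.
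\end{lemma}

We first choose an address whose cell we are free to fill. We then plant the witnesses that this address calls for. Both steps rely on the same piece of linear algebra.

\subsubsection{Part I: A Few Factors Absorb the Mixed Equations}

\begin{lemma}\label{lem:peel}
Let $\Lambda$ be a space of linear forms on a product $X_1\times\dots\times X_t$ of vector spaces. Let $J\subseteq[t]$, and let $\theta\ge0$ be an integer. There is a set $R\subseteq J$ with $|R|\le\dim\Lambda/(\theta+1)$ such that the space $\Lambda'$ of those forms in $\Lambda$ that do not depend on the factors in $R$ has two properties.
\begin{enumerate}
\item For each $i\in J\setminus R$, the restriction of $\Lambda'$ to $X_i$ has dimension at most $\theta$.
\item Every assignment to the factors outside $R$ on which $\Lambda'$ vanishes extends to a point of $\ker\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
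Start with $R=\emptyset$. While some $i\in J\setminus R$ violates the first property, add it to $R$. This replaces $\Lambda'$ by the kernel of the restriction to $X_i$, so $\dim\Lambda'$ drops by at least $\theta+1$. The bound on $|R|$ follows.

For the second property, substitute the assignment into the equations $\lambda=0$, $\lambda\in\Lambda$. The result is a linear system whose unknowns are the factors in $R$. It is solvable unless some combination of the equations eliminates all unknowns and leaves a nonzero constant. Such a combination would be a form in $\Lambda'$ that does not vanish on the assignment.
\end{proof}

\subsubsection{Part II: Every Address Has Witnesses}

\begin{lemma}\label{lem:plant}
Suppose that $\crit(B)>m$. Let $\Gamma$ be a space of linear forms on the $r$ boards with $\dim\Gamma\le K$, and let $\alpha\in\{0,1\}^r$. Then there is an assignment in $\ker\Gamma$ in which board $j$ has an $\alpha_j$-witness for every $j$.
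\end{lemma}

\begin{proof}
On board $j$, set all point blocks to $0$ if $\alpha_j=1$, and all line blocks to $0$ if $\alpha_j=0$. Call the remaining blocks \emph{active}. After this substitution, $\Gamma$ becomes a space $\Gamma_1$ of forms on the active blocks, still of dimension at most $K$.

Apply Lemma~\ref{lem:peel} to $\Gamma_1$, with $J$ the set of all active blocks and $\theta=m$. We obtain a set $R$ of at most $K/(m+1)<q^2/4$ blocks, and a space $\Gamma_1'$. The restriction of $\Gamma_1'$ to an active block outside $R$ has dimension at most $m<\crit(B)$. So it vanishes at some point of $B$, and we assign that point to the block.

A form in $\Gamma_1'$ is the sum of its restrictions to these blocks, and hence vanishes on our assignment. By the second property in Lemma~\ref{lem:peel}, we can fill in the blocks of $R$ to reach a point of $\ker\Gamma$. At this point every inactive block is off, and every active block outside $R$ is on.

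If $\alpha_j=1$, then any line of board $j$ outside $R$ is a $1$-witness, and such a line exists because $|R|<q^2$. If $\alpha_j=0$, apply Lemma~\ref{lem:lines} with $Z$ the set of points of board $j$ that lie in $R$. The resulting set $S$ is a $0$-witness.
\end{proof}

\subsubsection{Putting Things Together}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
View the input space as the product of the boards and the cells. Apply Lemma~\ref{lem:peel} to $\Lambda$, with $J$ the set of cells and $\theta=0$. This gives a set $R$ of at most $K<2^r$ cells, and a space $\Lambda'$ of forms that depend only on the boards.

Choose an address $\alpha$ whose cell is outside $R$. By Lemma~\ref{lem:plant}, we can assign the boards so that $\Lambda'$ vanishes and each board $j$ has an $\alpha_j$-witness. Write the names of these witnesses in cell $\alpha$, and set the other cells outside $R$ to zero. Finally, use the second property in Lemma~\ref{lem:peel} to fill the cells of $R$ so that the whole input $x$ lies in $\ker\Lambda$. Address $\alpha$ is valid, so $f(x)=1$.
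\end{proof}

\section{Conclusion and Open Questions}

Under ETH, computing parity decision tree depth from a truth table takes time $N^{\log^{1\pm o(1)}N}$, and the best polynomial-time approximation ratio lies between $(\log N)^{\Omega(1)}$ and $\sqrt{\log N}$. We have not determined the exponent of this ratio. Our constant $c$ depends on the alphabet size in Theorem~\ref{thm:pcp}, and it is far from $1/2$.

Our soundness proof concerns certificates for the single input $0$. It therefore does not address the minimum \emph{size} of a parity decision tree, or the largest affine subspace on which a function is constant. It would also be interesting to prove an analogous result for the communication complexity of XOR functions. The equivalence in~\cite{HHL18} loses a sixth power, which is more than our gap.

\appendix

\section{Algorithms for Parity Decision Tree Depth}\label{app:alg}

The polynomial-time algorithm rests on the observation that certificates can be assembled from differences of Fourier frequencies.

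\begin{lemma}\label{lem:find}
Let $S=\{\lambda:\widehat f(\lambda)\ne0\}\cup\{0\}$, and suppose that $\Dp(f)\le k$. Then $|S|\le4^k+1$, the $\F_2$-degree of $f$ is at most $k$, and $f$ is constant on a coset of $\ker\Lambda'$ for some $\Lambda'$ spanned by at most $k$ elements of $S+S$.
\end{lemma}

\begin{proof}
The function $f$ is the sum of the indicators of at most $2^k$ leaves. Each indicator has at most $2^k$ nonzero Fourier coefficients and $\F_2$-degree at most $k$. This proves the first two claims.

Any reachable leaf gives a coset $x_0+\ker\Lambda$, with $\dim\Lambda\le k$, on which $f$ is constant. Partition $S$ into congruence classes modulo $\Lambda$. Distinct classes restrict to distinct characters of $\ker\Lambda$. So $f$ is constant on $x_0+\ker\Lambda$ exactly when
\[
\sum_{\lambda\in T}\widehat f(\lambda)(-1)^{\lambda(x_0)}=0
\]
for every class $T$ that does not contain $0$. Let $\Lambda'$ be the span of $\Lambda\cap(S+S)$. It induces the same partition of $S$, so $f$ is also constant on $x_0+\ker\Lambda'$.
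\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We may assume that $f$ is not constant.

For the first part, note that a nonconstant function has depth at most $d$ exactly when some parity splits it into two restrictions of depth at most $d-1$. Trying all parities recursively finds such a tree, if one exists, in time $(2N)^d\poly(N)$. Do this for $d=1,\dots,\lfloor n^{1-\delta}\rfloor$. Either we find an optimal tree, or $\Dp(f)>n^{1-\delta}$. In the latter case the tree that reads all $n$ bits is within a factor $n^\delta$ of optimal.

For the second part, we use degree reduction as in~\cite{TWXZ13}. Suppose that a nonconstant $f$ is constant on a coset $x_0+W$ of a subspace $W$. For any $x_1$, the polynomial $y\mapsto f(x_1+y)+f(x_0+y)$ has smaller $\F_2$-degree than $f$. On $W$ it differs from $f(x_1+y)$ by a constant. So the degree of $f$ drops on \emph{every} coset of $W$.

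Given a guess $k\le\sqrt n$, run the following recursive procedure. If the current function is constant, stop. Otherwise compute its set $S$, and search for a space $\Lambda'$ as in Lemma~\ref{lem:find}. Query a basis of $\Lambda'$, and recurse on the restriction to each coset of $\ker\Lambda'$. Abort if $|S|>4^k+1$, if the search fails, or if more than $k$ rounds of queries are needed on some branch.

Each search tries $2^{O(k^2)}=\poly(N)$ spaces, and each level of the recursion has at most $N$ calls. The running time is therefore $\poly(N)$. A run that does not abort yields a tree of depth at most $k^2\le n$. Restriction to an affine subspace does not increase $\Dp$. Hence, if $k\ge\Dp(f)$, then Lemma~\ref{lem:find} applies in every call, the degree reaches $0$ within $k$ rounds, and the run does not abort.

Try $k=1,\dots,\lfloor\sqrt n\rfloor$ in order, and output the first tree obtained. Its depth is at most $\min\{n,\Dp(f)^2\}$. If every run aborts, then $\Dp(f)>\sqrt n$, and we output the tree that reads all $n$ bits.
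\end{proof}

\end{document}
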